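\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nS}[1]{\lvert#1\rvert_{\Sigma}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\de}{\delta_{\mathrm e}}

\title[Genealogies of locally regulated populations]{Genealogies of locally regulated populations:\\ the Brownian web and Mal\'ecot's formula}
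\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the ancestral lineages of all individuals in a stationary population on $\Z^d$ with fluctuating local sizes. We assume that the demographic history decorrelates exponentially fast and is irreducible. The fluctuations need not be small. For $d=1$ we show that, given the demographic history, the rescaled genealogy converges to the Brownian web. We also find the exact square root tail of the pair coalescence time, and recover Mal\'ecot's formula with an effective dispersal variance and an effective density. For $d=2$ the logarithmic law of the stepping stone model holds, and for $d\ge3$ distant lineages are unlikely ever to coalesce. The assumptions are satisfied by logistic branching random walks at high density, which settles the one-dimensional questions of Birkner, Depperschmidt and Schl\"uter. The main tool is an entropy argument that takes the place of regeneration times.
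\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The Wright--Mal\'ecot formula in a linear habitat}
Picture a haploid species that is spread along a coast or a river and is in equilibrium with a homogeneous environment. Offspring settle near their parent and mutate with probability $\mu$, always to a new neutral type. Two individuals sampled at distance $x$ carry the same type with probability $\phi_\mu(x)=\bE[(1-\mu)^{2\tau}]$, where $\tau$ is the number of generations back to their most recent common ancestor. For small $\mu$, the theory of Wright \cite{Wright} and Mal\'ecot \cite{Malecot} predicts
\begin{equation}\label{eq:malecot}
\phi_\mu(x)\approx\frac{\exp(-\sqrt{2\mu}\,|x|/\sigma)}{1+2\delta\sigma\sqrt{2\mu}},
\end{equation}
where $\sigma^2$ is the dispersal variance and $\delta$ the population density. In the plane a Bessel function replaces the exponential. One obtains \eqref{eq:malecot} by treating the two lineages as independent Brownian motions that merge at rate $1/\delta$ per unit of collision local time. The same picture predicts that, on large scales, the lineages of all individuals form the Brownian web.

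This reasoning takes the density to be constant. However, individuals that reproduce independently cannot sustain an equilibrium in $d\le2$ \cite{Felsenstein}. Some local regulation is needed, and then the density fluctuates and the lineages respond to it. The classical predictions are commonly expected to survive on large scales, with effective values of $\sigma$ and $\delta$; see \cite{BDE} and \cite[Section~7]{Etheridge}.

Birkner, Depperschmidt and Schl\"uter \cite{BDS} confirmed this for the leading order of $\tau$ in two-dimensional logistic branching random walks. They asked about the prefactor in Mal\'ecot's formula and about more general models. For $d=1$ they conjectured square root tails for $\tau$ and suggested a Brownian web limit. We answer these questions in $d=1$, and we extend their planar theorem, under hypotheses that involve no small parameter.

\subsection{Logistic branching random walks}\label{sec:lbrw}
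Write $\norm{\cdot}$ for the supremum norm and $B_r=\{x\in\Z^d:\norm x\le r\}$. Let $p$ be a symmetric, irreducible and aperiodic random walk kernel on $\Z^d$ with finite range $R_p$. Let $\lambda_z=\lambda_{-z}\ge0$ vanish outside $B_{R_\lambda}$, let $m\in(1,3)$, and put
\[
f(y;\eta)=\eta(y)\Big(m-\sum_z\lambda_{z-y}\,\eta(z)\Big)^+ .
\]
In logistic branching random walks (LBRW), each of the $\eta_n(y)$ individuals at $y$ in generation $n$ has a Poisson number of children with mean $f(y;\eta_n)/\eta_n(y)$, and every child takes one $p$-step. Given $\eta_n$, the variables $\eta_{n+1}(x)$ are thus independent and Poisson with means $\sum_yp_{yx}f(y;\eta_n)$.

\begin{theorem}[{\cite[Theorem~3 and Corollary~4]{BD}}]\label{thm:BD}
If $\lambda_0>0$ and $\lambda_0^{-1}\sum_{z\ne0}\lambda_z$ are small enough, then LBRW has exactly one non-trivial extremal invariant law $\bar\nu$. Conditioned on survival, $\eta_n$ converges in law to $\bar\nu$.
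\end{theorem}

\subsection{Ancestral lineages in a stationary population}
We count time backwards and call generation $-t$ \emph{level} $t$. A \emph{demographic history} is a random field
\[
\omega_t(x)=\big(N_t(x),\,q_t(x,x+\cdot)\big),\qquad (x,t)\in\Z^d\times\Z .
\]
Here $N_t(x)\ge0$ is the number of individuals at $x$, and $q_t(x,\cdot)$ is a probability distribution on $x+B_R$ for a fixed $R$. If $N_t(x)>0$, it charges only sites that are occupied at level $t+1$. Given $\omega$, each individual at $(x,t)$ independently draws a site from $q_t(x,\cdot)$ and picks its parent uniformly among the individuals at that site.

It is convenient to put one \emph{placeholder} individual on every empty site, with $q_t(x,\cdot)=\delta_x$, and to write $\bar N=N\vee1$. A placeholder is never the parent of a true individual. Given $\omega$, the sites $X_t$ visited by a lineage form a Markov chain with kernels $q_{s,t}=q_s\cdots q_{t-1}$. Stationary LBRW is of this form (see \cite[Appendix~D]{BDS}), with $N_t=\eta_{-t}$ and
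\[
q_t(x,y)=\frac{p_{yx}f(y;\eta_{-t-1})}{\sum_zp_{zx}f(z;\eta_{-t-1})}\qquad\text{if }\eta_{-t}(x)>0 .
\]

We make two assumptions, in which $c$ and $C$ are positive constants.
\begin{enumerate}
\item[(A1)] \emph{Decorrelation.} We have $0<\bE[N_0(0)^2]<\infty$. There is an i.i.d.\ field $(U_t(x))$ such that $\omega_t(x)$ is a fixed function of $(U_{t+s}(x+y))_{s\ge0,\,y\in\Z^d}$. For each $r\ge1$ there is a field $\omega^r$ such that $\omega^r_t(x)$ is a fixed function of $(U_{t+s}(x+y))_{0\le s<r,\,y\in B_r}$ and
\[
\bP\big(\omega_0^r(0)\ne\omega_0(0)\big)\le Ce^{-cr}.
\]
\item[(A2)] \emph{Irreducibility.} There is an integer $K$ such that for each $r\ge1$, with probability at least $1-Ce^{-cr}$,
\[
q_{0,2Kr}(x,\cdot)\ge e^{-Cr}\,q_{Kr,2Kr}(y,\cdot)\qquad\text{for all }x,y\in B_r .
\]
\end{enumerate}
Assumption (A1) says that the present state is usually determined by recent and nearby randomness. Assumption (A2) says that a lineage can usually follow any lineage that starts nearby and somewhat further in the past, at a cost that is at most exponential.

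\begin{proposition}\label{prop:lbrw}
Given $m$, $p$ and $R_\lambda$, there is $\eps_0>0$ such that stationary LBRW satisfies \textup{(A1)} and \textup{(A2)} whenever $0<\lambda_0\le\eps_0$ and $\sum_{z\neq0}\lambda_z\le\eps_0\lambda_0$.
\end{proposition}

\subsection{Asymptotics for genealogies and the probability of identity by descent}
From now on (A1) and (A2) are in force. By Proposition~\ref{prop:one} below, a single lineage has a velocity $v$ and a positive definite diffusion matrix $\Sigma$. For LBRW, $v=0$ by symmetry. If $d=1$ we write $\sigma^2=\Sigma$.

Let $d=1$. For paths $\pi,\pi'$ with starting times $t_\pi,t_{\pi'}$ put
\begin{equation}\label{eq:metric}
\operatorname{dist}(\pi,\pi')=|\tanh t_\pi-\tanh t_{\pi'}|\vee\sup_{t\ge t_\pi\wedge t_{\pi'}}\frac{|\tanh\pi(t\vee t_\pi)-\tanh\pi'(t\vee t_{\pi'})|}{1+|t|}.
\end{equation}
Let $\mathcal H$ be the space of compact subsets of the completed path space, with the Hausdorff metric $d_{\mathcal H}$. The \emph{Brownian web} $\cW\in\mathcal H$ is the closure of a family of coalescing standard Brownian motions started from a countable dense subset of $\R^2$ \cite{FINR,SSS}. Let $\cW_n\in\mathcal H$ be the closure of the set of linearly interpolated paths
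\[
t\mapsto\frac{X_{nt}-vnt}{\sigma\sqrt n},
\]
where $X$ runs through the lineages of all true individuals of all generations.

\begin{theorem}[Quenched convergence to the Brownian web]\label{thm:web}
Let $d=1$. For every bounded continuous $F\colon\mathcal H\to\R$,
\[
\bE[F(\cW_n)\mid\omega]\longrightarrow\bE[F(\cW)]\qquad\text{in probability.}
\]
In particular $\cW_n$ converges in law to $\cW$.
\end{theorem}

For $x\ne0$ let $\bP_x$ be the law of the lineages $X,X'$ of two individuals sampled at $0$ and at $x$ at level $0$, conditioned on both sites being occupied. By (A1), this event has probability bounded away from zero when $\norm x$ is large. Let $\tau$ be the coalescence time.

\begin{theorem}[Square root tails and effective density]\label{thm:tail}
Let $d=1$. Whenever $\bP_x$ is defined, $A(x)=\lim_{t\to\infty}\bE_x|X_t-X_t'|$ exists and is finite, and
\[
\lim_{t\to\infty}\sqrt t\;\bP_x(\tau>t)=\frac{A(x)}{\sigma\sqrt\pi}.
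\]
There are $\de\in[0,\infty)$ and $c>0$ such that
\begin{equation}\label{eq:density}
A(x)=|x|+2\de\sigma^2+O(|x|^{-c})\qquad\text{as }|x|\to\infty .
\end{equation}
\end{theorem}

\begin{corollary}[Mal\'ecot's formula]\label{cor:malecot}
Let $d=1$ and $\phi_\mu(x)=\bE_x[(1-\mu)^{2\tau}]$. If $\mu\to0$ and $x\sqrt\mu\to y\ne0$, then $\phi_\mu(x)\to e^{-\sqrt2|y|/\sigma}$. Moreover,
\[
\lim_{\mu\to0}\frac{1-\phi_\mu(x)}{\sqrt{2\mu}}=\frac{|x|}{\sigma}+2\de\sigma+O(|x|^{-c}).
\]
\end{corollary}

Both limits are those predicted by \eqref{eq:malecot} with $\delta=\de$. The second one identifies the prefactor. The remaining dimensions also behave like the stepping stone model.

\begin{theorem}\label{thm:higher}
For $d\le2$, any two lineages coalesce almost surely. As $\norm x\to\infty$,
\begin{enumerate}
\item[(a)] $\bP_x(\tau>\norm x^{2\gamma})\to1/\gamma$ for every $\gamma\ge1$ if $d=2$;
\item[(b)] $\bP_x(\tau=\infty)\to1$ if $d\ge3$.
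\end{enumerate}
\end{theorem}

\subsection{Remarks and discussion}

\begin{remark}[Earlier work on the Brownian web]
The web goes back to Arratia \cite{Arratia} and T\'oth and Werner \cite{TW}. Convergence of coalescing random walks with crossing paths was proved in \cite{NRS,BMSV}, and our tightness proof is a chaining argument in the spirit of \cite{BMSV}. The result closest to Theorem~\ref{thm:web} is due to Birkner, Gantert and Steiber \cite{BGS}. They treat lineages on the backbone of oriented percolation, using the regeneration structure of that model \cite{BCDG}. To our knowledge, Theorems~\ref{thm:web} and~\ref{thm:tail} are new for LBRW, and so is the annealed form of Theorem~\ref{thm:web}.
\end{remark}

\begin{remark}[Random walks in dynamic random environments]
For one lineage of LBRW, annealed and quenched central limit theorems were proved in \cite{BCD} and \cite{BDSq}; see \cite{Oswald} for a related model. For LBRW, Theorem~\ref{thm:higher}(a) is the main result of \cite{BDS}, and transience in $d\ge3$ is noted there. The proofs in \cite{BCD,BDSq,BDS} need lineages that are close to ordinary random walks in most of space-time. Other approaches to such walks use uniform coupling \cite{RV}, perturbation theory \cite{ABF} or one-dimensional monotonicity \cite{BHT}. We prove the single-lineage estimates that we need directly from (A1) and (A2).
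\end{remark}

\begin{remark}[The assumptions]
Some decorrelation in time is necessary, since in a static environment the lineages can be Sinai walks. Assumption (A2) is automatic if every step in $B_1$ has probability bounded below. Beyond that, parent choice may depend on the environment as strongly as one likes. For example, it may be any such local function of the stationary discrete time contact process at any supercritical parameter; (A1) then follows from \cite[Lemma~2.8]{BCD}.
\end{remark}

\begin{remark}[The method]
The difficulty is that the environment seen by a lineage is not typical. We show that a lineage soon forgets where it was within a given window, so that it can be exchanged for a lineage started at a typical point. For this we use the entropy method of Kaimanovich and Vershik \cite{KV}, which was brought to random media in \cite{BDKY}. Further borrowed ideas are the last visit decomposition \cite{ET}, doubling arguments for mixing sequences \cite{Ibragimov}, Lyapunov functions for Lamperti problems \cite{MPW}, and the use of two replicas for quenched limits \cite{BS}.
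\end{remark}

\subsection{Outlook}
\begin{itemize}
\item The constants $\sigma$ and $\de$ are defined by limits. We expect $\de>0$ for LBRW, but we prove only $\de\ge0$. We do not study the prefactor for $d\ge2$.
\item The convergence in Theorem~\ref{thm:web} should also hold almost surely.
\item With weak selection in $d=1$, the natural candidate for the limit is the Brownian net.
\item For LBRW with $m\ge3$ we do not know whether (A1) can hold.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:tools} develops the tools for one and two lineages. Section~\ref{sec:one} contains the proofs for $d=1$ and Section~\ref{sec:higher} those for $d\ge2$. Two longer arguments are deferred to Appendices~\ref{app:one} and~\ref{app:mean}. Proposition~\ref{prop:lbrw} is proved in Appendix~\ref{app:lbrw}.

\section{Tools for one and two lineages}\label{sec:tools}

The constants $c,C$ may change from line to line. A \emph{walk} is a Markov chain on individuals, placeholders included, that follows the rule for choosing parents. Different walks are independent given $\omega$, whereas lineages of one genealogy stay together after coalescing. Two walks \emph{meet} when they occupy the same individual. Their first meeting time has the law of $\tau$.

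We write $\bP^z$ for the law of two walks or lineages started at level $0$ from the sites $0$ and $z$, without conditioning. For $z=0$ they start from different individuals, one being added if necessary. Throughout, $D=X'-X$.

\subsection{Coupling properties of a single lineage}
The first lemma says that a typical point is always within reach of a walk. It is essential that the constants do not depend on $t$.

\begin{lemma}\label{lem:reach}
Let $X$ be a walk from the origin, $t\ge0$ and $r\ge1$. On an enlarged probability space there are a site $Z$, independent of $(U_s)_{s\ge t}$, and an event $G$ with $\bP(G^c)\le Ce^{-cr}$, such that on $G$
\begin{equation}\label{eq:reach}
q_{t,t+2Kr}(X_t,\cdot)\ge e^{-Cr}q_{t+Kr,t+2Kr}(y,\cdot)\qquad\text{for all }y\in Z+B_1 .
\end{equation}
\end{lemma}

\begin{proof}
Drive $X$ by independent uniform variables, one for each level. Let $\omega^{[t]}$ be the environment obtained by replacing $(U_s)_{s\ge t}$ with an independent copy, using different copies for different $t$. Let $X^{[t]}$ be the walk in $\omega^{[t]}$ driven by the same uniform variables. Fix $t_{\max}$ and put
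\[
a(j)=\max_{t\le t_{\max}}\bP\big(X_s\ne X_s^{[t]}\text{ for some }0\le s\le t-j\big).
\]
Given $t$ and $j$, let $t'=(t-2j)^+$, $t''=(t-4j)^+$ and $Y=X^{[t']}_{t''}$. Outside an event of probability $2a(2j)$, the paths $X$ and $X^{[t]}$ agree up to level $t'$, and $X_{t''}=Y$. If they then part by level $t-j$, the environments $\omega$ and $\omega^{[t]}$ differ somewhere in $(Y+B_{4Rj})\times[t',t-j)$. At levels from $t'$ on, this pair of environments is independent of $Y$. At levels below $t-j$, they have the same approximation $\omega^j$. So (A1) gives
\[
a(j)\le2a(2j)+Cj^{d+1}e^{-cj}.
\]
Since $a(j)=0$ for $j\ge t_{\max}$, iteration yields $a(j)\le Ce^{-cj}$, uniformly in $t_{\max}$.

Now take $j=\lfloor r/R\rfloor$ and $Z=X^{[t]}_{(t-j)^+}$. Let $G$ be the event that $Z=X_{(t-j)^+}$ and that the inequality in (A2) holds for the environment seen from $(Z,t)$. This environment has the original law at levels from $t$ on, and $X_t\in Z+B_r$ on $G$.
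\end{proof}

\begin{proposition}[Loss of memory]\label{prop:memory}
There is $\kappa\in(0,1/2)$ such that for all $n\ge1$ and $z\in\Z^d$,
\[
\bE\,\TV\big(q_{0,n}(0,\cdot),q_{0,n}(z,\cdot)\big)\le C\norm z\,n^{-\kappa}.
\]
\end{proposition}

\begin{proof}
By the triangle inequality we may assume $\norm z=1$. Call the left-hand side $\Delta_n$; it is non-increasing in $n$. Let $k=2Kr\le n/2$, and for $t<n/2$ put
\[
I_t=\sum_wq_{t,t+k}(X_t,w)\,\TV\big(q_{t+k,n}(w,\cdot),q_{t,n}(X_t,\cdot)\big).
\]
Let $H_t$ be the conditional entropy of $X_n$ given $X_t$, computed for fixed $\omega$. By the Markov property, $H_t-H_{t+k}$ is the quenched mean of the relative entropy of $q_{t+k,n}(X_{t+k},\cdot)$ with respect to $q_{t,n}(X_t,\cdot)$. Pinsker's and Jensen's inequalities give $(\bE I_t)^2\le\bE[H_t-H_{t+k}]$. As $0\le H_t\le\log|B_{Rn}|$, the sum over $t<n/2$ is at most $Ck\log n$. Hence $\bE I_t\le C\sqrt{k\log n/n}$ for some $t<n/2$.

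Apply Lemma~\ref{lem:reach} with this $t$. On $G$, convexity of $\TV$ and \eqref{eq:reach} give
\[
\TV\big(q_{t+Kr,n}(y,\cdot),q_{t,n}(X_t,\cdot)\big)\le e^{Cr}I_t\qquad\text{for }y\in\{Z,Z+z\}.
\]
Since $Z$ is independent of $(U_s)_{s\ge t}$, it follows that
\[
\Delta_n\le\Delta_{n-t-Kr}\le Ce^{-cr}+Ce^{Cr}\sqrt{k\log n/n}.
\]
Take $r$ to be a small multiple of $\log n$.
\end{proof}

\subsection{A restart construction}\label{sec:restart}
Let $n$ be large and $L=\lceil\log^2n\rceil$. The \emph{model at scale $n$} is the model with $\omega^L$ in place of $\omega$. We call an error \emph{negligible} if it is $O(n^{-M})$ for every $M$. By (A1), $\omega$ and $\omega^L$ agree on a given box of polynomial size in $n$, outside an event of negligible probability. So polynomially bounded functionals of lineages over polynomial times have the same expectation in both models, up to a negligible error. We pass between the models without comment.

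The same holds if the functional is multiplied by the value of $\bar N$ at one site. Indeed, capping the population sizes in $\omega^r$ at $e^{cr/2}$ preserves (A1) and makes their second moments bounded in $r$. A quantity $s=s(n)$ is \emph{admissible} if $s\le n^C$ and $\log s/\log\log n\to\infty$, so that $L=s^{o(1)}$.

Generate parent choices from independent uniform variables. In the model at scale $n$, let $\cF_t$ be generated by the $U_s$ with $s<t+L$ and by the uniform variables used at levels below $t$. All walks and lineages are adapted. For a finite stopping time $T$, everything from level $T+L$ on has its original law given $\cF_T$. The \emph{fresh copy} of $X$ is the walk started from the site $X_T$ at level $T+L$. For a lineage, it is the lineage of the first individual at that point.

\begin{lemma}\label{lem:restart}
In the model at scale $n$, statements \textup{(a)} and \textup{(b)} hold given $\cF_T$.
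\begin{enumerate}
\item[(a)] The law of a walk from level $T+L$ on is at most the sum, over $y\in X_T+B_{RL}$, of the laws of walks started afresh from $(y,T+L)$. The same holds, with a sum over pairs of sites, for two walks and for two lineages that have not coalesced by level $T+L$.
\item[(b)] Let $s$ be admissible. From level $T+L+s$ on, the joint law of one or two walks is within total variation distance $s^{-\kappa+o(1)}$ of that of their fresh copies.
\item[(c)] Under $\bP^z$, up to the first time at which $\norm D\le(R+2)L$, the site paths $X,X'$ have the law of two walks in independent environments.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X_{T+L}\in X_T+B_{RL}$, and given the environment a walk is Markov. This proves (a). It also shows that for one walk the distance in (b) is at most the conditional mean of
\[
\sum_{y\in X_T+B_{RL}}\TV\big(q_{T+L,T+L+s}(y,\cdot),\,q_{T+L,T+L+s}(X_T,\cdot)\big),
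\]
which is $O(L^{d+1}s^{-\kappa})$ by Proposition~\ref{prop:memory}. For two walks the errors add.

For (c), fix two paths that are more than $(R+2)L$ apart before their last step. The products of transition probabilities along them depend on disjoint sets of the variables $U$, so the expectation factorises.
\end{proof}

Statement (b) remains true if $\omega$ is used instead of $\omega^L$ from level $T+L$ on. On $\{T\le n^C\}$, the resulting walks coincide for ever with those of the original model, outside an event of negligible probability. Thus we may apply (b) to events with an arbitrary time horizon.

\subsection{Diffusive estimates}

\begin{proposition}\label{prop:one}
There are $v\in\R^d$ and a positive definite matrix $\Sigma$ such that a walk from the origin satisfies
\[
\bE X_n=vn+O(n^{1/2-c}),\qquad\operatorname{Cov}X_n=n\Sigma+O(n^{1-c}),\qquad\bE\max_{s\le n}\norm{X_s-vs}^p\le C_pn^{p/2}
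\]
for all $p\ge2$. The process $(X_{\lfloor nt\rfloor}-vnt)/\sqrt n$ converges in law to Brownian motion with covariance matrix $\Sigma$.
\end{proposition}

The proof is in Appendix~\ref{app:one}. For admissible $s$ it follows that
\begin{equation}\label{eq:moments}
\bE\Big[\max_{u\le s}\norm{X_{T+u}-X_T-vu}^p\Bigm|\cF_T\Big]\le C_ps^{p/2}.
\end{equation}
To see this, couple $X$ with its fresh copy after $s^{1/4}$ steps by Lemma~\ref{lem:restart}(b). If the coupling fails, use Lemma~\ref{lem:restart}(a) and the Cauchy--Schwarz inequality.

Write $\nS z=(z^{\mathsf T}\Sigma^{-1}z)^{1/2}$, and let $\Delta$ be the Laplacian for this Euclidean structure. Then $\Delta\nS z^\beta=\beta(\beta+d-2)\nS z^{\beta-2}$, and $\Delta\log\nS z=0$ if $d=2$.

\begin{lemma}\label{lem:pair}
There is $\vartheta\in(0,1)$ with the following property. Consider two walks in the model at scale $n$ and a stopping time $T$ for which $r=\nS{D_T}$ is admissible. Put $b=\lfloor r^{2-\vartheta}\rfloor$. Given $\cF_T$, the event $\{\max_{u\le b}\nS{D_{T+u}-D_T}>r/2\}$ has probability $O(r^{-M})$ for every $M$. Moreover
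\[
\bE[g(D_{T+b})-g(D_T)\mid\cF_T]=b\,\Delta g(D_T)+O\big(b\,r^{\beta-2-\vartheta/2}\big)
\]
if $g(z)=\nS z^\beta$, or if $g(z)=\log\nS z$ and $\beta=0$. Here $g$ is understood to be modified, in any polynomially bounded way, at distance more than $r/2$ from $D_T$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:moments}. Let $W=D_{T+b}-D_T$. The fresh copies stay far apart for $b$ steps, except with probability $O(r^{-M})$. By Lemma~\ref{lem:restart}(b) and (c), the conditional law of $W$ is therefore within $b^{-\kappa+o(1)}$ of the law of the difference of two independent copies of $X_{b-L}$. Together with \eqref{eq:moments} and Proposition~\ref{prop:one}, this shows that given $\cF_T$
\[
\bE W=O(b^{1/2-c}),\qquad\bE[WW^{\mathsf T}]=2b\Sigma+O(b^{1-c}),\qquad\bE\norm W^3=O(b^{3/2}),
\]
where $c\in(0,1)$ does not depend on $\vartheta$. Taylor's formula gives the main term $b\,\Delta g(D_T)$ with an error of order $r^{\beta-1}b^{1/2-c}+r^{\beta-2}b^{1-c}+r^{\beta-3}b^{3/2}$. Take $\vartheta=c$.
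\end{proof}

The next result, proved in Appendix~\ref{app:mean}, is needed only for the quenched part of Theorem~\ref{thm:web}.

\begin{proposition}\label{prop:mean}
For a walk from the origin, $\bE\big[\norm{\bE[X_n\mid\omega]-vn}^2\big]=o(n)$.
\end{proposition}

\section{Details for and proof of Theorems~\ref{thm:web} and~\ref{thm:tail} and Corollary~\ref{cor:malecot}}\label{sec:one}

\subsection{Tails for coalescence times}
We begin with a crude bound, which also covers $d=2$.

\begin{lemma}\label{lem:meet}
Let $d\le2$ and $\Gamma_n=\sum_{t=1}^nt^{-d/2}$. Then $\bP^z(\tau>2n)\le C\Gamma_n^{-c}$ for $\norm z\le1$.
\end{lemma}

\begin{proof}
Start two walks at the origin and let $k=2Kr\le n$. For $1\le t\le n$ let $E_t$ be the event that they meet at level $t$ and at no level in $(t+k,2n]$. At most $k+1$ of these events occur. Hence $t^{d/2}\bP(E_t)\le(k+1)/\Gamma_n$ for some $t\le n$. Fix this $t$.

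Let $g(w)$ be the quenched probability that two walks from $(w,t)$ do not meet in $(t+k,2n]$. Then
\[
\bP(E_t)=\bE\sum_wq_{0,t}(0,w)^2\,g(w)/\bar N_t(w).
\]
Apply the Cauchy--Schwarz inequality on $\{\norm{w-vt}\le M\sqrt t\}$, where $M\ge1$, and Proposition~\ref{prop:one} on the complement. This gives
\[
\bE\sqrt{g(X_t)}\le C\big(M^dt^{d/2}\bP(E_t)\big)^{1/2}+CM^{-2}.
\]
With $M=\Gamma_n^{1/(2d)}$ the right-hand side is at most $C\sqrt k\,\Gamma_n^{-1/4}$.

Take $Z$ and $G$ from Lemma~\ref{lem:reach}. Let $\pi$ be the quenched probability that two walks started at level $t+Kr$ from $Z$ and $Z+z$ do not meet by level $2n$. Using \eqref{eq:reach} for both walks, we get $g(X_t)\ge e^{-2Cr}\pi$ on $G$. Therefore
\[
\bP^z(\tau>2n)\le\bE\pi\le\bE\sqrt\pi\le Ce^{-cr}+Ce^{Cr}\sqrt k\,\Gamma_n^{-1/4}.
\]
Take $r$ to be a small multiple of $\log\Gamma_n$.
\end{proof}

Comparing lineages along a chain of adjacent sites, we see that any two lineages coalesce almost surely if $d\le2$.

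For the rest of this section $d=1$, and $X,X'$ are lineages of one genealogy. Compare each individual with the first individual at its site, and compare the first individuals at adjacent sites. It follows that the expected number of level $s$ ancestors of the individuals in $B_w\times\{0\}$ is at most
\begin{equation}\label{eq:count}
1+Cw\big(\bP^1(\tau>s)+\bE^0[\bar N_0(0);\tau>s]\big).
\end{equation}
By Lemma~\ref{lem:meet} and the Cauchy--Schwarz inequality this is at most $1+Cws^{-c}$. We apply the bound at level $T+L$ in the model at scale $n$ and obtain the following.
\begin{quote}
(M) Let $s$ be admissible and let $y$ be an $\cF_T$-measurable site. Given $\cF_T$, with probability at least $1-s^{-c}$, the lineage of the first individual at $(y,T+L)$ has coalesced by level $T+s$ with all lineages that were within distance $O(L)$ of $y$ at level $T$.
\end{quote}
In particular every lineage is likely to coalesce quickly with its fresh copy. Let $\psi(y)$ be the probability that a centred normal variable with variance $2\sigma^2$ lies in $[-y,y]$. Note that $\psi(y)=y/(\sigma\sqrt\pi)+O(y^2)$ and $\psi(y)\le Cy$.

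\begin{lemma}\label{lem:absorbed}
If $z_n/\sqrt n\to y$, then under $\bP^{z_n}$ the pair $(D_{\lfloor n\cdot\rfloor}/\sqrt n,\tau/n)$ converges in law to a Brownian motion with variance $2\sigma^2$, started at $y$ and absorbed at $0$, together with its absorption time. Moreover, uniformly in $z$,
\begin{equation}\label{eq:uniform}
\bP^z(\tau>n)=\psi(|z|/\sqrt n)+o(1),\qquad|z|\le\bE^z|D_n|\le|z|+Cn^{1/2-c}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the first time at which $|D|\le(R+2)L$. By Lemma~\ref{lem:restart}(c) and Proposition~\ref{prop:one}, the path up to $T$ and the time $T$ have the stated limit. By (M), $\tau\le T+n^{1/4}$ with conditional probability at least $1-n^{-c}$. In that time $D$ moves by $O(n^{1/4})$. This proves the convergence. The first formula in \eqref{eq:uniform} follows along subsequences; if $|z|/\sqrt n\to\infty$, use the moment bound in Proposition~\ref{prop:one}.

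For the second formula let $z>0$. By translation invariance $\bE^zD_n=z$, so $\bE^z|D_n|=z+2\bE^zD_n^-$. Suppose that $D_n<0$. Then $T\le n$, and either $|D_n|\le Cn^{1/4}$ or the coalescence in (M) has failed. Since $D_n^-\le|D_n-z|$, the Cauchy--Schwarz inequality gives $\bE^zD_n^-\le Cn^{1/2-c}$. The cases $z<0$ and $z=0$ are the same.
\end{proof}

\begin{proposition}\label{prop:tail}
Fix $z$. Let $W$ be $1$, or $\bar N_0(0)$, or the indicator that $0$ and $z$ are occupied at level $0$. Put
\[
a(t)=\bE^z[W|D_t|],\qquad b(t)=\sqrt t\,\bE^z[W;\tau>t].
\]
Then $a(t)$ has a finite limit $a(\infty)$, and $b(t)\to a(\infty)/(\sigma\sqrt\pi)$. In the two cases with $W\le1$ we have, with constants independent of $z$,
\begin{equation}\label{eq:rates}
a(t)+b(t)\le C(1+|z|),\qquad|a(t)-a(\infty)|\le C(1+|z|)\,t^{-c}.
\end{equation}
\end{proposition}

\begin{proof}
Work at scale $t$ and condition on $\cF_t$. Nothing changes after level $t$ on $\{\tau\le t\}$. On $\{\tau>t\}$, by (M), the two lineages coalesce with their fresh copies before level $2t$, except with probability $t^{-c}$. The increments of both pairs are controlled by \eqref{eq:moments}. Applying \eqref{eq:uniform} to the fresh pair, we obtain for $t\le s\le3t$ and for fixed $k\ge2$
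\begin{align}
|a(t+s)-a(t)|&\le Ct^{-c}b(t)+C(1+|z|)/t,\label{eq:a}\\
b(kt)&=\sqrt{kt}\;\bE^z\Big[W\psi\Big(\frac{|D_t|}{\sqrt{(k-1)t}}\Big)\Big]+o(b(t))+o(1).\label{eq:b}
\end{align}
The last terms account for the change of model. For $k=2$ and large $t$, \eqref{eq:b} gives $b(2t)\le C_1a(t)+b(t)/2+1$. So $M_j=\max\{a(2^j),\,b(2^j)/(4C_1),\,1/C_1\}$ satisfies $M_{j+1}\le(1+C2^{-cj})M_j$ for large $j$. Hence $a$ and $b$ are bounded along powers of two, and $b$ is bounded by monotonicity of the tail. Now \eqref{eq:a} shows that $a(t)$ converges.

Put $e(t)=\bE^z[WD_t^2]^{1/2}$. By Minkowski's inequality, \eqref{eq:moments} and the bound on $b$, we have $e(t+s)\le e(t)+Ct^{1/4}$ for $t\le s\le3t$. Thus $e(t)^2\le C\sqrt t$. Expanding $\psi$ in \eqref{eq:b} gives
\[
b(kt)=\sqrt{\frac k{k-1}}\;\frac{a(\infty)}{\sigma\sqrt\pi}+O(k^{-1/2})+o(1).
\]
Let $t\to\infty$ and then $k\to\infty$, using monotonicity for times that are not multiples of $k$.

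The first bound in \eqref{eq:rates} follows from the cases $z\in\{0,1\}$ with $W=1$, by comparing lineages along a chain of adjacent sites. The second follows by summing \eqref{eq:a} over the times $2^jt$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:tail}}
It remains to prove \eqref{eq:density}. Since $A(-x)=A(x)$, let $x>0$ be large. For $z\ge1$ we have $\bE^zD_t=z$, so the limit $\beta(z)=\lim_t2\bE^zD_t^-\ge0$ exists, with the rate given in \eqref{eq:rates}. Let $n=x^M$, where $M\ge5$ is so large that $xn^{-c}\le1/x$ for the exponent $c$ in \eqref{eq:rates}. We work at scale $n$.

If $S\le n$ is a stopping time and two lineages satisfy $D_S>0$, then
\begin{equation}\label{eq:apriori}
\bE[D_n^-\mid\cF_S]\le CL^3 .
\end{equation}
Indeed, at the first time after $S$ at which $D\le0$ we have $|D|\le2R$. Apply Lemma~\ref{lem:restart}(a) at that time and use \eqref{eq:rates}. In particular $\beta(z)\le CL^3$ for $z\le x$.

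Fix $z\in[x/4,x/2]$ and consider either $\bP^x$ or $\bP_x$. Let $T$ be the first time at which $D\le z$. By \eqref{eq:rates}, $\bP(T>x^4)\le\bP(\tau>x^4)\le C/x$. By \eqref{eq:apriori}, this event contributes at most $CL^3/x$ to $\bE D_n^-$.

On $\{T\le x^4\}$, start two lineages at level $T+L$ from the sites $X_T$ and $X_T+z$. By (M) they have coalesced with $X$ and $X'$, respectively, by level $S=T+\lceil\sqrt x\rceil$, except on an event of probability $x^{-c}$. This event belongs to $\cF_S$, and at level $S$ both pairs still have a positive difference. By \eqref{eq:apriori}, it contributes at most $CL^3x^{-c}$ for either pair. The new pair has law $\bP^z$ and runs for at least $n/2$ steps before level $n$. We conclude that
\begin{equation}\label{eq:beta}
2\bE^xD_n^-=\beta(z)+O(x^{-c}),\qquad2\bE_xD_n^-=\beta(z)+O(x^{-c}).
\end{equation}
The first relation says that $\beta(x)=\beta(z)+O(x^{-c})$ for all $z\in[x/4,x/2]$. Choosing for $z$ a power of two, we find a constant $\beta_\infty\ge0$ with $\beta(x)=\beta_\infty+O(x^{-c})$.

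At scale $n$, the event that $x$ is occupied depends only on variables $U$ at levels below $L$ and within distance $L$ of $x$. It is therefore independent of the pair formed by the site path $X$ and the occupation of $0$. The same is true with the two sites exchanged. Translation invariance then gives $\bE_xD_n=x$, up to a negligible error. By \eqref{eq:rates} and \eqref{eq:beta},
\[
A(x)=\bE_xD_n+2\bE_xD_n^-+O(1/x)=x+\beta_\infty+O(x^{-c}).
\]
This is \eqref{eq:density} with $\de=\beta_\infty/(2\sigma^2)$.\qed

\subsection{Laplace transforms: Proof of Corollary~\ref{cor:malecot}}
The conditioning in $\bP_x$ is on an event in $\cF_0$. By (M) at $T=0$, Lemma~\ref{lem:absorbed} also applies under $\bP_x$. So $\mu\tau$ converges in law to the time at which a Brownian motion with variance $2\sigma^2$, started at $y$, hits $0$. The Laplace transform of this time at $2$ equals $e^{-\sqrt2|y|/\sigma}$. For fixed $x$,
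\[
1-\phi_\mu(x)=(2\mu-\mu^2)\sum_{t\ge0}(1-\mu)^{2t}\,\bP_x(\tau>t)=\big(A(x)/\sigma+o(1)\big)\sqrt{2\mu}
\]
by Theorem~\ref{thm:tail}. Now use \eqref{eq:density}.\qed

\subsection{Convergence to the Brownian web: Proof of Theorem~\ref{thm:web}}
We include the lineages of placeholders until the last step, and write $Y_s=X_s-vs$. Letting $w\to\infty$ in \eqref{eq:count} and using Proposition~\ref{prop:tail}, we get
\begin{equation}\label{eq:ancestors}
\bE\,\#\{\text{individuals at }(0,s)\text{ with a descendant at level }0\}\le C/\sqrt s .
\end{equation}

\begin{lemma}\label{lem:modulus}
Let $0<\eps,\delta\le A$. Consider the event that for some lineage and some level $s$,
\[
|s|\le An,\qquad|Y_s|\le A\sqrt n,\qquad\max_{0\le u\le\delta n}|Y_{s+u}-Y_s|>\eps\sqrt n .
\]
The upper limit of its probability as $n\to\infty$ is at most $CA^2\eps^{-8}\delta^{5/2}$.
\end{lemma}

\begin{proof}
Choose $J$ with $\delta n\le2^J<2\delta n$. For $0\le j<J$ put $\eps_j=\eps\sqrt n\,2^{-(J-j)/4}/10$. A \emph{$j$-ancestor} is an individual at a level $t\in2^j\Z$ that has a descendant at level $t-2^j$. Call it \emph{fast} if, along its lineage, $Y$ moves by more than $\eps_j$ within $3\cdot2^j$ levels.

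If $2^j\le n^{1/8}$ and $n$ is large, no $j$-ancestor is fast, because jumps are bounded. For larger $j$, the conditional probability of being fast, given $\cF_t$, is at most $C2^{4j}\eps_j^{-8}$ by \eqref{eq:moments}. By \eqref{eq:ancestors}, the expected number of $j$-ancestors in the region $|t|\le3An$, $|Y|\le2A\sqrt n$ is at most $CA^2(n/2^j)^{3/2}$. So the expected number of fast ancestors in this region is at most
\[
CA^2\eps^{-8}\sum_{j<J}(2^j/n)^{5/2}\,2^{2(J-j)}\le CA^2\eps^{-8}\delta^{5/2}.
\]
Suppose that there is none, and take a lineage with $|s|\le An$ and $|Y_s|\le A\sqrt n$. Let $s_j$ be the multiple of $2^j$ in $[s+2^j,s+2^{j+1})$. At level $s_j$ the lineage is at a $j$-ancestor. Also $s_{j+1}-s_j\le3\cdot2^j$ and $s_J\ge s+\delta n$. By induction on $j$ these ancestors lie in the region, and on $[s,s_J]$ the lineage moves by at most $2R+\sum_j\eps_j\le\eps\sqrt n$.
\end{proof}

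Let $\mathcal D_k=2^{-k}\Z^2\cap[-k,k]^2$. Let $\cW_n^k$ consist of the rescaled lineages of the first individuals at $(\lfloor vnt+\sigma\sqrt n\,y\rfloor,\lfloor nt\rfloor)$ for $(y,t)\in\mathcal D_k$. We call them \emph{grid lineages}.

\begin{lemma}\label{lem:grid}
For every $\eps>0$, $\lim_{k\to\infty}\limsup_{n\to\infty}\bP\big(d_{\mathcal H}(\cW_n,\cW_n^k)>\eps\big)=0$.
\end{lemma}

\begin{proof}
We first reduce to paths that start in a large box, using the weights in \eqref{eq:metric}. A rescaled path that starts before time $-A$ is within distance $O(1/A)$ of its restriction to $[-A,\infty)$. Any two paths that start after time $A-1$ are within $O(1/A)$ of each other. Next apply Lemma~\ref{lem:modulus} with $(A',A'/2,2A)$ in place of $(A,\eps,\delta)$. If $A'$ is large, then with high probability no path has $|Y|\ge A'\sqrt n$ at one time in $[-A,A]$ and $|Y|\le A\sqrt n$ at a later one. A path that starts beyond $\pm A'\sqrt n$ is then within $O(1/A)$ of one that starts at the same time just beyond $\pm A'\sqrt n$.

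So fix $A$ and consider lineages that start in the box $|s|\le An$, $|Y_s|\le A\sqrt n$. Let $\delta$ be a small dyadic number, and put $t_i=\lfloor i\delta n\rfloor$ for $|i\delta|\le2A$. Consider the individuals at level $t_i$ with $|Y|\le2A\sqrt n$ that have a descendant at level $t_{i-1}$. By \eqref{eq:ancestors}, their expected number, summed over $i$, is bounded in $n$. For large $k$, each of them is within distance $2^{-k}\sigma\sqrt n+C$ of the start of a grid lineage at level $t_i$. By (M) and \eqref{eq:uniform}, it fails to coalesce with that lineage by level $t_{i+1}$ with conditional probability at most $C2^{-k}\delta^{-1/2}+o(1)$. So with high probability, for large $k$, no such failure occurs.

By Lemma~\ref{lem:modulus}, if $\delta$ is small, then with high probability all the paths concerned move little in time $4\delta n$. On both events, every lineage from the box coalesces within that time with a grid lineage that starts at most $2\delta n+1$ levels after it. The two rescaled paths are then close in \eqref{eq:metric}.

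Thus every path is close to a grid path. Conversely, a grid lineage stays at one site until it reaches a true individual. This time has a fixed law, and it is finite because $\sigma>0$. So each grid path is within $o(1)$ in probability of a path in $\cW_n$.
\end{proof}

Take two genealogies that are independent given $\omega$, and fix $k$. By Proposition~\ref{prop:one} their rescaled grid lineages are tight. Let $(B^i)$ be a limit point. Fix a time $s$, condition on $\cF_{\lfloor sn\rfloor}$, and use (M) to replace the lineages that have started by their fresh copies. In the limit we find the following, given the joint past up to time $s$.
\begin{itemize}
\item Each $B^i$ continues as a standard Brownian motion, by Proposition~\ref{prop:one}.
\item If $B^i$ and $B^j$ belong to the same genealogy, then $B^i-B^j$ continues as a Brownian motion with variance $2$ absorbed at $0$, by Lemma~\ref{lem:absorbed}.
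\item If they belong to different genealogies, their increments are uncorrelated. Indeed, the covariance of two walks is the covariance of their quenched means. This is $o(n)$ by Proposition~\ref{prop:mean}, and \eqref{eq:moments} provides uniform integrability.
\end{itemize}
So the $B^i$ are continuous martingales. Two paths of one genealogy have zero covariation until they meet and coincide afterwards. Paths of different genealogies have zero covariation throughout. Apply L\'evy's characterisation between successive starting and meeting times, as in \cite{NT}. It shows that the limit consists of two independent families of coalescing Brownian motions started from $\mathcal D_k$.

As $k\to\infty$ such a family increases to a dense subset of the compact set $\cW$, so it converges to $\cW$ in $\mathcal H$. By Lemma~\ref{lem:grid}, the two rescaled genealogies converge jointly to two independent Brownian webs. Hence the first two moments of $\bE[F(\cW_n)\mid\omega]$ converge to $\bE F(\cW)$ and $(\bE F(\cW))^2$. This proves Theorem~\ref{thm:web}.\qed

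\section{Details for and proof of Theorem~\ref{thm:higher}}\label{sec:higher}

Almost sure coalescence for $d\le2$ was shown after Lemma~\ref{lem:meet}. Now let $X,X'$ be two walks in the model at scale $n$, with $\rho_1<\nS{D_0}<\rho_2$ for admissible $\rho_1,\rho_2$. Put
\[
T_0=0,\qquad T_{i+1}=T_i+\big\lfloor\nS{D_{T_i}}^{2-\vartheta}\big\rfloor,
\]
and let $T^*$ be the first $T_i$ with $\nS{D_{T_i}}\notin(\rho_1,\rho_2)$. Lemma~\ref{lem:pair} with $g(z)=(\nS z\wedge2\rho_2)^2$ gives $\bE T^*\le C\rho_2^2$.

If $\rho_1$ is at least a positive power of $n$, then outside an event of negligible probability no step moves $D$ by more than half its size. In that case the walks do not meet up to $T^*$, and $\nS{D_{T^*}}\le2\rho_2$. All of this holds given $\cF_0$, and hence also under $\bP_x$. Below we write $r(z)=\nS z\vee1$.

\subsection{Dimension two}
Let $a=\vartheta/4$ and $g_\pm=\log r\pm r^{-a}$. By Lemma~\ref{lem:pair}, up to time $T^*$ the sequence $g_+(D_{T_i})$ is a submartingale and $g_-(D_{T_i})$ is a supermartingale.

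For the lower bound in (a), take $n=\norm x$, $\rho_1=n^\eps$ and $\rho_2=n^{\gamma+\eps}$. Optional stopping for $g_+$ shows that $\rho_2$ is reached first with probability at least $(1-\eps)/\gamma-o(1)$. By \eqref{eq:moments} this takes more than $n^{2\gamma}$ levels with probability $1-o(1)$. Let $\eps\to0$.

For the upper bound put $F(\rho,t)=\max_{\nS z\le\rho}\bP^z(\tau>t)$. We claim that for large $n$, $\rho=\exp\sqrt{\log n}$, $\nS z>\rho$ and all $t\ge0$,
\begin{equation}\label{eq:descent}
\bP^z(\tau>n+t)\le\frac{2\log\nS z}{\log n}+\frac C{\sqrt{\log n}}+F(\rho,t),
\end{equation}
and that the same bound holds for $\bP_z$. Take $\rho_1=\rho$ and $\rho_2=\sqrt n/\log n$; the claim is trivial if $\nS z\ge\rho_2$. Since $g_-\ge-1$, the upper boundary is reached first with probability at most $(\log\nS z+1)/\log\rho_2$. Also $\bP(T^*>n/2)\le C/\log^2n$. Outside these events, the first time $T$ with $\nS{D_T}\le\rho$ is at most $n/2$, and $\nS{D_T}\ge\rho-C$. The fresh copies cannot meet during their first $\sqrt\rho$ steps. So Lemma~\ref{lem:restart}(b) with $s=\lfloor\sqrt\rho\rfloor$, together with the remark following it, proves \eqref{eq:descent}.

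Let $\Theta(u)=\lceil\exp(\log^{3/2}u)\rceil$. With $n=\Theta(u)$, \eqref{eq:descent} gives
\[
F(u,t+\Theta(u))\le C(\log u)^{-1/2}+F(u',t),\qquad\text{where }\log u'\le2\log^{3/4}u .
\]
Iterate this until the distance falls below a large constant $u_0$. The errors sum to at most $C(\log u_0)^{-1/2}$ and the times to at most $2\Theta(u)$. Hence
\[
F(u,3\Theta(u))\le C(\log u_0)^{-1/2}+F(u_0,\Theta(u)).
\]
The last term tends to zero as $u\to\infty$, by almost sure coalescence. Thus $F(u,3\Theta(u))\to0$. Finally apply \eqref{eq:descent} with $n=t=\lfloor\norm x^{2\gamma}/2\rfloor$. Since $3\Theta(\rho)\le n$, we obtain $\limsup\bP_x(\tau>\norm x^{2\gamma})\le1/\gamma$.\qed

\subsection{Dimension three and higher}
Let $u=\nS z$ be large, and take $n=\lceil u^5\rceil$, $\rho_1=\sqrt u$ and $\rho_2=u^2$. By Lemma~\ref{lem:pair}, $r(D_{T_i})^{-1/2}$ is a supermartingale up to $T^*$. So, except with probability $Cu^{-1/4}$, we have $T^*\le n$ and $\nS{D_{T^*}}\ge u^2$, and the walks have not met. They cannot meet in the next $L+u$ steps either. Lemma~\ref{lem:restart}(b) with $s=\lfloor u\rfloor$ gives, for every $t$,
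\[
\bP^z(\tau\le t)\le Cu^{-c}+\sup_{\nS{z'}\ge u^2}\bP^{z'}(\tau\le t).
\]
Iterate this inequality. The supremum vanishes once the distance exceeds $Ct$. Thus $\bP^z(\tau<\infty)\le Cu^{-c}$, and (b) follows on dividing by the probability that both sites are occupied.\qed

\appendix

\section{Proof details for Proposition~\ref{prop:one}}\label{app:one}

Fix a unit vector $\theta\in\R^d$, write $\norm\cdot_p$ for the $L^p$ norm, and put
\[
\ell_p(n)=\norm{\theta\cdot(X_n-\bE X_n)}_p,\qquad\alpha_p=\limsup_{n\to\infty}\frac{\log\ell_p(n)}{\log n}\le1 .
\]
Choose a coordinate vector $e$ with $\theta\cdot e\ne0$. By Proposition~\ref{prop:memory}, $X_n$ and $X_n+e$ can be coupled so that they differ with probability at most $Cn^{-\kappa}$. The Cauchy--Schwarz inequality gives $|\theta\cdot e|\le Cn^{-\kappa/2}(\ell_2(n)+1)$. Hence $\alpha:=\alpha_2\ge\kappa/2$.

In the model at scale $n$, let $b$ be admissible, $t_i=i(b+L)$ and $Z_i=X_{t_i}-X_{t_{i-1}}$. Lemma~\ref{lem:restart}(a) gives
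\begin{equation}\label{eq:blockmoment}
\bE\big[|\theta\cdot(Z_i-\bE X_b)|^p\bigm|\cF_{t_{i-1}}\big]\le b^{o(1)}(\ell_p(b)+1)^p .
\end{equation}
By Lemma~\ref{lem:restart}(b), successive maximal couplings produce independent copies $\tilde Z_i$ of $X_b$ with
\begin{equation}\label{eq:blockcouple}
\bP(Z_i\ne\tilde Z_i)\le b^{-\kappa+o(1)} .
\end{equation}

\emph{Step 1: all moments have the same exponent.} Let $\eps>0$ be small, $k=\lceil n^\eps\rceil$ and $b=\lfloor n/k\rfloor-L$, so that $0\le n-t_k<k$. For non-negative adapted variables $V_i$, the $L^p$ norm of $\sum V_i$ is at most a constant times
\[
\Big\lVert\sum_i\bE[V_i\mid\text{past}]\Big\rVert_p+\Big(\sum_i\bE V_i^p\Big)^{1/p};
\]
see \cite{Burkholder}. With \eqref{eq:blockmoment} this yields
\[
\ell_p(n)\le n^{o(1)}\big(k(\ell_2(b)+1)+k^{1/p}\ell_p(b)\big).
\]
Therefore $\alpha_p\le\max\{\alpha+\eps,\ \eps/p+(1-\eps)\alpha_p\}$. If $p>2/\kappa$, then $\alpha_p>1/p$ and the second term is smaller than $\alpha_p$. So $\alpha_p=\alpha$ for large $p$, and hence for all $p\ge2$. By \eqref{eq:blockmoment}, \eqref{eq:blockcouple} and H\"older's inequality, for any admissible $b$,
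\begin{equation}\label{eq:blockerror}
\norm{\theta\cdot(Z_i-\tilde Z_i)}_p\le b^{\alpha-\kappa/(2p)+o(1)} .
\end{equation}

\emph{Step 2: the exponent is $1/2$.} Now let $k$ be fixed and $b=n$. Since $\norm{X_{t_k}-X_{kn}}\le RkL$, \eqref{eq:blockerror} gives
\begin{equation}\label{eq:additive}
|\ell_2(kn)-\sqrt k\,\ell_2(n)|+|\theta\cdot(\bE X_{kn}-k\bE X_n)|\le C_kn^{\alpha-\kappa/5}.
\end{equation}
Iterating the case $k=2$ and using $|\ell_2(n+1)-\ell_2(n)|\le C$, we get $\ell_2(n)\le C(n^{1/2}+n^{\alpha-\kappa/5})\log n$. Thus $\alpha\le1/2$.

Consequently the errors in \eqref{eq:additive} are summable after normalisation, and the limit $s(n)=\lim_j\ell_2(2^jn)/\sqrt{2^jn}$ exists. By \eqref{eq:additive}, $s(kn)=s(n)$, so the limit is a constant $s_\theta$, and
\[
\ell_2(n)=s_\theta\sqrt n+O(n^{\alpha-\kappa/5}).
\]
If $s_\theta$ were zero, this would contradict the definition of $\alpha$. So $s_\theta>0$ and $\alpha=1/2$. As $\theta$ was arbitrary, polarisation gives $\operatorname{Cov}X_n=n\Sigma+O(n^{1-\kappa/5})$ with $\Sigma$ positive definite. In the same way, \eqref{eq:additive} gives $\bE X_n=vn+O(n^{1/2-\kappa/5})$.

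\emph{Step 3: comparison with independent increments.} Fix $p\ge4$ and take $k$ and $b$ as in Step~1. By Lemma~\ref{lem:restart}(a), every $L^{p'}$ norm of $X_{t_i+u}-X_{t_i}-vu$ with $u\le b+L$ is at most $b^{1/2+o(1)}$. Taking $p'$ large, we see that the maximum over $i$ and $u$ has $L^p$ norm at most $n^{1/2-\eps/3}$. Together with \eqref{eq:blockerror} this gives
\[
\bigg\lVert\max_{t\le n}\Big\lVert X_t-vt-\sum_{i:\,t_i\le t}(\tilde Z_i-\bE\tilde Z_i)\Big\rVert\bigg\rVert_p\le Ck\big(b^{1/2-\kappa/(2p)+o(1)}+b^{1/2-\kappa/5}\big)+n^{1/2-\eps/3}.
\]
This is $o(\sqrt n)$ if $\eps$ is small in terms of $p$. The centred variables $\tilde Z_i$ have covariance $(b+o(b))\Sigma$ and $L^p$ norms at most $b^{1/2+o(1)}$, so they satisfy Lyapunov's condition. The invariance principle for triangular arrays gives the Brownian limit. The inequalities of Rosenthal and Doob give the moment bound.\qed

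\section{Proof details for Proposition~\ref{prop:mean}}\label{app:mean}

Let $X,X'$ be two walks. We work at scale $n$ and put $s=n^\eps$, with $\eps$ small. We first show that there is $M$, independent of $\eps$, such that for every stopping time $T$ and large $n$
\begin{equation}\label{eq:separate}
\bE\big[\inf\{j\ge0:\nS{D_{T+j}}>s\}\bigm|\cF_T\big]\le s^M .
\end{equation}

\emph{Step 1: separation from fixed points.} Let $u=\lceil s^{2/\kappa}\rceil$, and start the walks from $0$ and $z$, where $0<\nS z\le2s$. Let $\nu,\nu'$ be the quenched laws of $X_u,X_u'$. Put $\xi=\TV(\nu,\nu')$ and $\pi=\bP^z(\nS{D_u}>s\mid\omega)$. Consider the maximal coupling of $\nu$ and $\nu'$ with independent residual parts. The two positions differ with probability $\xi$. They differ by more than $s$ with probability at most $\min(\xi,\pi/\xi)\le\sqrt\pi$. So
\[
\nS{\bE^z[D_u\mid\omega]}\le s\xi+Cu\sqrt\pi .
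\]
Take expectations, and use $\bE^zD_u=z$ and Proposition~\ref{prop:memory}. Since $su^{-\kappa}\le1/s$, we get $\bE\pi\ge cu^{-2}$.

\emph{Step 2: separation from any position.} Suppose that $\nS{D_T}\le s$. Put $t=T+2L$, $r=\lceil C_0\log s\rceil$ and $j=\lfloor r/R\rfloor$. Resample $(U_i)_{i\ge t}$ as in the proof of Lemma~\ref{lem:reach}, and let $Z,Z'$ be the positions of the walks at level $t-j$ in the resampled environment. Resampling does not affect $\omega^L$ up to level $T+L$. At later levels $\omega^L$ is independent of $\cF_T$, and below level $t-j$ resampling changes it at a given point with probability at most $Ce^{-cj}$. Only $O(L^{d+1})$ such points can be visited.

Hence, with conditional probability at least $1-CL^{d+1}e^{-cr}$, inequality \eqref{eq:reach} holds for $(X,Z)$ and for $(X',Z')$. Given $\cF_T$, the pair $(Z,Z')$ is independent of $(U_i)_{i\ge t}$. Choose a site of $Z'+B_1$ different from $Z$, and apply Step~1 to walks started at level $t+Kr$ from this site and from $Z$. We obtain
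\[
\bP\big(\nS{D_{t+Kr+u}}>s\bigm|\cF_T\big)\ge e^{-2Cr}\big(cu^{-2}-CL^{d+1}e^{-cr}\big).
\]
For a large constant $C_0$ this is at least a fixed negative power of $s$. Repeated trials give \eqref{eq:separate}.

\emph{Step 3: the variance.} Choose $\eps$ so that $s^M\le n^{1/5}$. Start both walks at the origin and put $T_0=0$. If $\nS{D_{T_i}}\ge s/2$, let $T_{i+1}=T_i+\lfloor\nS{D_{T_i}}^{2-\vartheta}\rfloor$; this is a \emph{far} step. Otherwise let $T_{i+1}$ be the next time at which $\nS D>s$; this is a \emph{near} step. Let $S$ be the first $T_i\ge n$.

If the last step is near, then $D_n$ and $D_S$ are $O(s)$. If it is far, then $S-n\le\max_{j\le n}\nS{D_j}^{2-\vartheta}$, which is at most $n^{1-\vartheta/4}$ outside an event of negligible probability. By \eqref{eq:moments}, $\bE\nS{D_S-D_n}^2=o(n)$. In particular $\bE\nS{D_S}^2\le Cn$.

By Lemma~\ref{lem:pair}, $\nS D^{3/2}$ increases in conditional mean during far steps. It increases by at least $1$ during near steps. So the expected number of near steps before $S$ is at most $Cn^{3/4}$, and by \eqref{eq:separate} their expected total length is $o(n)$. The function $\nS D^2$ increases during near steps, and during a far step of length $b$ its conditional mean increases by $(2d+o(1))b$. Thus $\bE\nS{D_n}^2\ge2dn-o(n)$. On the other hand,
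\[
\bE\nS{D_n}^2=2\,\bE\nS{X_n-\bE X_n}^2-2\,\bE\nS{\bE[X_n\mid\omega]-\bE X_n}^2 .
\]
The first term is $2dn+o(n)$ by Proposition~\ref{prop:one}. So the second is $o(n)$.\qed

\section{Proof details for Proposition~\ref{prop:lbrw}}\label{app:lbrw}

We use a block construction in the manner of \cite{BD,BCD}, together with two facts on oriented site percolation on $\Z^d\times\Z$. Paths move by at most one unit in supremum norm from each layer to the next. Sites are open independently with a probability close to $1$. Let $\mathcal I$ be the set of sites at which an infinite open path, coming from the earlier layers, ends.
\begin{enumerate}
\item[(P1)] \cite[Lemma~2.11]{BCD} Any $k$ sites in distinct layers all lie outside $\mathcal I$ with probability at most $\epsilon^k$, where $\epsilon\to0$ as the density of open sites tends to $1$.
\item[(P2)] \cite[Lemma~2.9]{BCD} There is $s_0>0$ with the following property. Given that the cluster of a site reaches $k$ layers further, it coincides with $\mathcal I$ in that layer, within distance $s_0k$ of the site, with probability at least $1-Ce^{-ck}$.
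\end{enumerate}
Both facts also apply with the order of the layers reversed.

\subsection{A block estimate}
Put $Q=1/\lambda_0$, $\zeta=\eta/Q$, $F(y;\zeta)=f(y;\eta)/Q\le m^2/4$ and $R'=R_p+R_\lambda$. With independent standard Poisson processes $\Pi_{n,x}$, realise LBRW as
\[
\eta_n(x)=\Pi_{n,x}\Big(\sum_yp_{yx}f(y;\eta_{n-1})\Big),
\]
and let $U_t(x)=\Pi_{-t,x}$. Fix $\bar u\in(m^2/4,m)$. Call the noise at $(x,n)$ \emph{good} if $|\Pi_{n,x}(Qs)/Q-s|\le\xi$ for all $s\le m^2/4$. Here $\xi>0$ is small and does not depend on $Q$. Good noise has probability at least $1-Ce^{-cQ}$ and forces $\zeta_n(x)\le\bar u$.

Fix $g\in(1,\sqrt m)$. The function $u\mapsto u(m-u-\eps_0\bar u)$ is concave. So there is $\gamma_0>0$ such that, for small $\eps_0$,
\begin{equation}\label{eq:growth}
F(y;\zeta)\ge g^2w\quad\text{if }0<w\le\gamma_0,\ \zeta(y)\ge w,\text{ and }\zeta\le\bar u\text{ on }y+B_{R_\lambda}.
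\end{equation}
By the local limit theorem there is $n_0$ with $g^kp^k_{0e}\ge1$ for all $k\ge n_0$ and $e\in B_1$. Put $\gamma_1=\gamma_0g^{-2n_0}$, and call $(y,n)$ \emph{healthy} if $F(y;\zeta_n)\ge\gamma_1$.

The following argument is that of \cite[Lemma~7]{BD}. Let $(y,0)$ be healthy and let the noise be good on $(y+B_{2n_0R'})\times(0,2n_0]$. If $\xi$ is small enough, then
\begin{equation}\label{eq:spread}
F(z;\zeta_k)\ge\gamma_1g^kp^k_{yz}\qquad\text{for all }z\text{ and }k\le2n_0 .
\end{equation}
Indeed, the bound for $k$ gives $\zeta_{k+1}(z)\ge\gamma_1g^{k-1}p^{k+1}_{yz}$, and \eqref{eq:growth} then gives the bound for $k+1$. So for $e\in B_1$ and $n_0\le k\le2n_0$, the point $(y+e,k)$ is healthy. Moreover $(y,0)$ is a \emph{possible ancestor} of it, meaning that a lineage can go from $(y+e,k)$ to $(y,0)$ with positive quenched probability.

\begin{lemma}\label{lem:block}
Let $M=\lceil Q\rceil$, $T=16n_0M$ and $T\le T'\le2T$. If $\eps_0$ is small, the following hold.
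\begin{enumerate}
\item[(i)] Let the noise be good on $B_{6M}\times(0,T']$, and let $(y,0)$ be healthy, where $y\in B_{4M}$. Then every point of $B_{4M}\times[T/2,T']$ is healthy and has $(y,0)$ as a possible ancestor.
\item[(ii)] Let $\eta,\eta'$ be driven by the same noise, and let each have a healthy site in $B_{4M}$ at time $0$. Then $\eta_{T'}=\eta'_{T'}$ on $B_M$ with a probability that tends to $1$ as $Q\to\infty$, uniformly in the initial states.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $n\ge T/2$ is a sum of at least $8M$ integers from $[n_0,2n_0]$. So (i) follows by iterating \eqref{eq:spread}.

For (ii) let $\varphi(u)=u(m-u)^+$. As $m\in(1,3)$, the iterates of $\varphi$ converge to $m-1$ uniformly on compact subsets of $(0,m)$. Choose $\rho>0$ so small that $|2-m|+2\rho<1$ and $\rho<m-1$. Wherever the noise is good in two successive generations,
\[
\Big|\zeta_{n+1}(x)-\sum_yp_{yx}\varphi(\zeta_n(y))\Big|\le\xi+\eps_0\bar u^2 .
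\]
By (i), $\zeta_n\in[\gamma_1/2,\bar u]$ on $B_{4M-R'}$ for $n>T/2$. Averaging preserves intervals. So for small $\xi$ and $\eps_0$ there is $n_1$, independent of $Q$, such that on good noise $|\zeta_n-(m-1)|\le\rho$ on $B_{3M}$ for $T/2+n_1\le n\le T'$. The same holds for $\zeta'$.

In this range the partial derivatives of $F(y;\cdot)$ have bounds that sum to at most $\theta=|2-m|+2\rho+2\eps_0\bar u$, and $\theta<1$ for small $\eps_0$. Let $\mathcal E_n$ be the event that the noise is good on $B_{6M}\times(0,n]$. Since $\bE|\Pi(s)-\Pi(s')|=|s-s'|$, we get for $x\in B_{3M-R'}$
\[
\bE\big[|\eta_{n+1}(x)-\eta'_{n+1}(x)|;\mathcal E_{n+1}\big]\le\theta\max_{y\in x+B_{R'}}\bE\big[|\eta_n(y)-\eta_n'(y)|;\mathcal E_n\big].
\]
Iterate this over the last $\lfloor M/R'\rfloor$ generations. The probability of a disagreement in $B_M$ is at most $CQ^{d+1}(\theta^{M/R'}+e^{-cQ})$.
\end{proof}

Tile $\Z^d$ by the boxes $\Lambda_x=(2M+1)x+B_M$. Cut time into slabs with lengths in $[T,2T]$, numbered by $j$ in the direction of the past. Call the block $(x,j)$ \emph{open} if the noise in slab $j$ is good within distance $6M$ of the centre of $\Lambda_x$. These events have a bounded range of dependence, and their probability tends to $1$ as $Q\to\infty$. By \cite{LSS} they dominate an i.i.d.\ field with density close to $1$. From now on ``open'' refers to that field.

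Call a block \emph{wet} if an infinite open path leads from it into the past. A \emph{chain} is a sequence of blocks in consecutive slabs whose spatial indices change by at most $C_2=32n_0R'$ at each step. Any path with speed at most $R'$ follows a chain, and $C_2$ does not depend on $Q$.

\subsection{Verification of (A1)}
Let $\eta^{(s)}$ be the process started in generation $s$ from the constant $\lfloor(m-1)Q\rfloor$, for which all sites are healthy. Let $s\le-T$ and $s'\le s-T$, and choose slabs that have $s'$, $s$ and $0$ among their endpoints. By Lemma~\ref{lem:block}(i) and induction, in every wet block after its start, each of $\eta^{(s)},\eta^{(s')}$ is healthy on the whole box at the end of the slab.

Suppose that $\eta_0^{(s)}(0)\ne\eta_0^{(s')}(0)$. Tracing the disagreement backwards gives a chain of $k\ge|s|/(2T)$ blocks, each with a disagreement at the end of its slab. Fix such a chain. By (P1), at least half of its blocks fail to be wet with probability at most $2^k\epsilon^{k/2}$. In a wet block, both processes have a healthy site within distance $4M$ of the centre at the beginning of the slab. By Lemma~\ref{lem:block}(ii) and successive conditioning, the probability that in at least $k/2$ blocks they have such sites and still disagree at the end is also at most $2^k\epsilon^{k/2}$. Here $\epsilon\to0$ as $Q\to\infty$. There are at most $(2C_2+1)^{dk}$ chains, so for large $Q$
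\[
\bP\big(\eta_0^{(s)}(0)\ne\eta_0^{(s')}(0)\big)\le Ce^{-c|s|}.
\]
By the Borel--Cantelli lemma, $\eta=\lim_{s\to-\infty}\eta^{(s)}$ exists and is a stationary LBRW. The processes $\eta^{(s)}$ survive almost surely, since every slab contains wet blocks. So $\eta_0$ has law $\bar\nu$ by Theorem~\ref{thm:BD}. Finally, $\eta_0^{(s)}(0)$ depends only on the noise in $B_{R'|s|}\times(s,0]$, and $\eta_0(0)$ is dominated by a Poisson variable. This proves (A1).

\subsection{Verification of (A2)}
The function $f$ takes only finitely many values, so the positive entries of $q_t$ are bounded below by a constant. It therefore suffices to show the following with probability at least $1-Ce^{-cr}$: for $x,y\in B_r$, every site that a lineage from $(y,Kr)$ can reach at level $2Kr$ can also be reached from $(x,0)$. We may assume that $r$ is large.

Use slabs of length $T$, and identify the block $(x,j)$ with $\Lambda_x$ at level $jT$. All points of a wet block are healthy. If an open path leads into the past from a block $b$ to a wet block $b'$, then all blocks on it are wet. By Lemma~\ref{lem:block}(i), a lineage can then go from any point of $b$ to any point of $b'$.

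Call a block \emph{fed} if an infinite open path, coming from the future, ends in it. We use (P1) in both directions and a union bound over chains. With probability at least $1-Ce^{-cr}$,
\begin{itemize}
\item every possible lineage from $B_r\times\{0\}$ visits a wet block $b$ before level $r$;
\item every possible lineage from $B_r\times\{Kr\}$ visits, before level $(K+1)r$, a block $b'$ that is both wet and fed.
\end{itemize}
Indeed, on each relevant chain fewer than half of the blocks fail to be wet, and fewer than half fail to be fed.

The blocks $b$ and $b'$ lie within distance $O(r)$ of the origin, with a constant independent of $K$, and they are at least $(K-1)r/T$ slabs apart. The cluster of $b$ is infinite. Choose $K$ large. By (P2) and a union bound over polynomially many cases, with probability at least $1-Ce^{-cr}$ every such $b'$ lies in the cluster of every such $b$. Hence any possible lineage from $(y,Kr)$ passes through a point that can be reached from $(x,0)$. This proves (A2).\qed

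\begin{thebibliography}{99}

\bibitem{Arratia} R.~Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, Madison, 1979.

\bibitem{ABF} L.~Avena, O.~Blondel and A.~Faggionato, \emph{Analysis of random walks in dynamic random environments via $L^2$-perturbations}, Stochastic Process. Appl. \textbf{128} (2018), 3490--3530.

\bibitem{BDE} N.~H. Barton, F.~Depaulis and A.~M. Etheridge, \emph{Neutral evolution in spatially continuous populations}, Theor. Popul. Biol. \textbf{61} (2002), 31--48.

\bibitem{BMSV} S.~Belhaouari, T.~Mountford, R.~Sun and G.~Valle, \emph{Convergence results and sharp estimates for the voter model interfaces}, Electron. J. Probab. \textbf{11} (2006), 768--801.

\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. \textbf{43} (2015), 2332--2373.

\bibitem{BCD} M.~Birkner, J.~\v{C}ern\'y and A.~Depperschmidt, \emph{Random walks in dynamic random environments and ancestry under local population regulation}, Electron. J. Probab. \textbf{21} (2016), no.~38.

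\bibitem{BCDG} M.~Birkner, J.~\v{C}ern\'y, A.~Depperschmidt and N.~Gantert, \emph{Directed random walk on the backbone of an oriented percolation cluster}, Electron. J. Probab. \textbf{18} (2013), no.~80.

\bibitem{BD} M.~Birkner and A.~Depperschmidt, \emph{Survival and complete convergence for a spatial branching system with local regulation}, Ann. Appl. Probab. \textbf{17} (2007), 1777--1807.

\bibitem{BDSq} M.~Birkner, A.~Depperschmidt and T.~Schl\"uter, \emph{Quenched CLT for ancestral lineages of logistic branching random walks}, arXiv:2403.08567.

\bibitem{BDS} M.~Birkner, A.~Depperschmidt and T.~Schl\"uter, \emph{Pair coalescence times of ancestral lineages of two-dimensional logistic branching random walks}, arXiv:2405.02090.

\bibitem{BGS} M.~Birkner, N.~Gantert and S.~Steiber, \emph{Coalescing directed random walks on the backbone of a $1+1$-dimensional oriented percolation cluster converge to the Brownian web}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{16} (2019), 1029--1054.

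\bibitem{BHT} O.~Blondel, M.~R. Hil\'ario and A.~Teixeira, \emph{Random walks on dynamical random environments with nonuniform mixing}, Ann. Probab. \textbf{48} (2020), 2014--2051.

\bibitem{BS} E.~Bolthausen and A.-S. Sznitman, \emph{On the static and dynamic points of view for certain random walks in random environment}, Methods Appl. Anal. \textbf{9} (2002), 345--375.

\bibitem{Burkholder} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{ET} P.~Erd\H{o}s and S.~J. Taylor, \emph{Some problems concerning the structure of random walk paths}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 137--162.

\bibitem{Etheridge} A.~M. Etheridge, \emph{Drift, draft and structure: some mathematical models of evolution}, Banach Center Publ. \textbf{80} (2008), 121--144.

\bibitem{Felsenstein} J.~Felsenstein, \emph{A pain in the torus: some difficulties with models of isolation by distance}, Amer. Nat. \textbf{109} (1975), 359--368.

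\bibitem{FINR} L.~R.~G. Fontes, M.~Isopi, C.~M. Newman and K.~Ravishankar, \emph{The Brownian web: characterization and convergence}, Ann. Probab. \textbf{32} (2004), 2857--2883.

\bibitem{Ibragimov} I.~A. Ibragimov, \emph{A note on the central limit theorem for dependent random variables}, Theory Probab. Appl. \textbf{20} (1975), 135--141.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

\bibitem{Malecot} G.~Mal\'ecot, \emph{Les math\'ematiques de l'h\'er\'edit\'e}, Masson, Paris, 1948.

\bibitem{MPW} M.~Menshikov, S.~Popov and A.~Wade, \emph{Non-homogeneous random walks}, Cambridge University Press, 2017.

\bibitem{NRS} C.~M. Newman, K.~Ravishankar and R.~Sun, \emph{Convergence of coalescing nonsimple random walks to the Brownian web}, Electron. J. Probab. \textbf{10} (2005), 21--60.

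\bibitem{NT} J.~Norris and A.~Turner, \emph{Weak convergence of the localized disturbance flow to the coalescing Brownian flow}, Ann. Probab. \textbf{43} (2015), 935--970.

\bibitem{Oswald} P.~Oswald, \emph{Ancestral lineages for a branching annihilating random walk}, arXiv:2403.19483.

\bibitem{RV} F.~Redig and F.~V\"ollering, \emph{Random walks in dynamic random environments: a transference principle}, Ann. Probab. \textbf{41} (2013), 3157--3180.

\bibitem{SSS} E.~Schertzer, R.~Sun and J.~M. Swart, \emph{The Brownian web, the Brownian net, and their universality}, arXiv:1506.00724.

\bibitem{TW} B.~T\'oth and W.~Werner, \emph{The true self-repelling motion}, Probab. Theory Related Fields \textbf{111} (1998), 375--452.

\bibitem{Wright} S.~Wright, \emph{Isolation by distance}, Genetics \textbf{28} (1943), 114--138.

\end{thebibliography}

\end{document}
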